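# Positivity for products of key and Lascoux polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiner and Shimozono conjectured that a product of two key polynomials is a nonnegative sum of Demazure atoms. Hodges recently disproved this. We show that, after multiplication by the staircase monomial, every such product is a nonnegative sum of key polynomials. We prove a module version for every complex semisimple group, and a K-theoretic version for two arbitrary Lascoux polynomials. The coefficients in the latter include all K-theoretic Schubert structure constants of the type A flag variety. We also give explicit rules for multiplying a Lascoux polynomial by a dominant monomial or by a symmetric Grothendieck polynomial. These prove conjectures of Setiabrata–St. Dizier and of Monical.

## 1. Introduction

Fix $n$, and define operators on rational functions of $x_1,\dots,x_n$ by
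$$\pi_i f=\frac{x_i(1+\beta x_{i+1})f-x_{i+1}(1+\beta x_i)\,s_if}{x_i-x_{i+1}},\qquad \theta_i=\pi_i-1 .$$
Both families satisfy the braid relations, and $\pi_i^2=\pi_i$. Write $\alpha\in\mathbb Z^n$ as $w\lambda$, where $\lambda$ is *dominant* (weakly decreasing) and $(w\lambda)_{w(j)}=\lambda_j$. The *Lascoux polynomial* and *Lascoux atom* are
$$L_\alpha=\pi_wx^\lambda\quad(\text{any such }w),\qquad A_\alpha=\theta_wx^\lambda\quad(\text{the shortest such }w).$$
For $\alpha\in\mathbb N^n$, each family is a $\mathbb Z[\beta]$-basis of $\mathbb Z[\beta][x_1,\dots,x_n]$. In the Bruhat order on $S_n\lambda$,
$$L_\alpha=\sum_{\gamma\le\alpha}A_\gamma. \tag{1}$$
At $\beta=0$ we obtain the key polynomials $\kappa_\alpha$ and the Demazure atoms. The symmetric Grothendieck polynomial is $G_\mu=\pi_{w_0}x^\mu$. An expansion is *positive* if its coefficients lie in $\mathbb N[\beta]$.

### Previous results

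*One symmetric factor.* Haglund, Luoto, Mason and van Willigenburg [HLMW] gave positive rules for a key or an atom times a Schur polynomial. Orelowitz and Yu [OY] gave a positive rule for $L_\alpha$ times a stable Grothendieck polynomial. They left open Monical's conjectured skyline rule [Mo, Conjecture 5.4].

*One dominant factor.* A dominant monomial times a key polynomial is key positive, by the excellent filtration theorem of Polo [Po] and Mathieu [Ma]. Setiabrata and St. Dizier [SS] conjectured an analogue for Lascoux polynomials.

*Two arbitrary factors.* The product $\kappa_\alpha\kappa_\gamma$ need not be key positive, though Kouno [Ko] gave a sufficient condition. Reiner and Shimozono conjectured that it is atom positive. Pun [Pu] proved this for $n=3$, and Assaf [As] proved it when one factor is a Schur polynomial in $x_1,\dots,x_k$. Monical, Pechenik and Searles [MPS] conjectured the K-theoretic version, and van der Kallen [vdK, §6.3] asked for a module version. Hodges [Ho] refuted all three statements, with counterexamples in 28 variables.

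### New results

To my knowledge, Theorem A is the first positivity theorem in these bases for two arbitrary factors in any number of variables. Put
$$\rho=(n-1,\dots,1,0),\qquad \Xi=x^\rho\prod_{i=1}^n(1+\beta x_i)^{n+i-2}.$$

**Theorem A.** *For all $\alpha,\gamma\in\mathbb N^n$, the polynomials $\Xi L_\alpha A_\gamma$ and $\Xi L_\alpha L_\gamma$ are Lascoux positive, and $\Xi A_\alpha A_\gamma$ is Lascoux atom positive. In particular, $x^\rho\kappa_\alpha\kappa_\gamma$ is key positive.*

Thus both bases have positive structure constants for the associative product $f*g=\Xi fg$. We identify the coefficients of $\Xi L_\alpha A_\gamma$ as dimensions of spaces of sections of line bundles. They include all structure constants of $K(\mathrm{Fl}_n)$, up to sign (§3.4). So Theorem A contains the type A case of Brion's positivity theorem [Br].

At $\beta=0$, the factor $x^\rho$ is the smallest monomial for which the first assertion holds. Indeed, $x_{i+1}$ is a Demazure atom, and $x^\mu x_{i+1}$ is key positive only if it is dominant. This forces $\mu_i>\mu_{i+1}$ for all $i$.

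For the module version, let $G$ be a simply connected semisimple complex group with Borel subgroup $B$. Here $\rho$ is the sum of the fundamental weights, and $\mathcal L(\lambda)=G\times^B\mathbb C_{-\lambda}$. For $\lambda$ dominant and $w$ shortest in its coset modulo the stabilizer of $\lambda$, put
$$P(w\lambda)=H^0(X_w,\mathcal L(\lambda)),\qquad X_w=\overline{BwB}/B .$$
Let $Q(w\lambda)\subseteq P(w\lambda)$ consist of the sections vanishing on the boundary of $X_w$. A filtration with quotients $P(\nu)$ is *excellent*, and one with quotients $Q(\nu)$ is *relative Schubert*. Each $P(\nu)$ has a relative Schubert filtration [vdK], and $P(\rho)$ is one-dimensional.

**Theorem B.** *Let $M,M'$ be finite-dimensional $B$-modules. If $M$ has an excellent filtration and $M'$ has a relative Schubert filtration, then $M\otimes M'\otimes P(\rho)$ has an excellent filtration. In particular, $P(\mu)\otimes P(\nu)\otimes P(\rho)$ has one for all weights $\mu,\nu$.*

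When one factor is dominant or symmetric, no twist is needed and there are explicit rules.

**Theorem C.** *For $\alpha\in\mathbb N^n$ and $1\le k\le n$, both*
$$x_1\cdots x_k\,L_\alpha\qquad\text{and}\qquad x_1\cdots x_k(1+\beta x_{k+1})\cdots(1+\beta x_n)\,L_\alpha$$
*are Lascoux positive. The first expansion is given by formula (9).*

The first statement is a K-theoretic form of the Polo–Mathieu theorem for characters. The second is the product conjecture of [SS]. As shown there, it implies their conjecture on reversed double Schubert polynomials and %-avoiding diagrams.

Each $\pi_i$ sends Lascoux polynomials to Lascoux polynomials. Hence every polynomial built from $1$ by the $\pi_i$ and multiplication by dominant monomials is Lascoux positive. This includes $L_{w\lambda}G_\mu=\pi_w(x^\lambda G_\mu)$ and, by [MSS], every Grothendieck polynomial. It recovers the corresponding positivity statements of [OY] and [SY].

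**Theorem D.** *The products $L_\alpha G_\mu$ and $A_\gamma G_\mu$ are given by the positive rules of Theorem 5.1. Monical's conjectured rule for $A_\gamma G_\mu$ holds.*

We do not give a combinatorial rule for Theorem A, since such a rule would compute all Schubert structure constants. We also leave open whether $\Xi$ can be replaced by $x^\rho$ when $\beta\ne0$, and whether Theorem B holds in positive characteristic.

## 2. A change of variables and a duality

Put $z_i=x_i/(1+\beta x_i)$, a substitution familiar from symmetric Grothendieck functions [Ye]. Then
$$\pi_if=\frac{z_if-z_{i+1}s_if}{z_i-z_{i+1}}. \tag{2}$$
So $\pi_i$ is the ordinary Demazure operator in the variables $z$.

All our expressions are homogeneous when $\deg x_i=1$ and $\deg\beta=-1$. **In §§2–3 we therefore set $\beta=1$.** Put
$$\mathbf x=x_1\cdots x_n,\qquad y_i=1/x_{n+1-i},\qquad \zeta_i=1+y_i=1/z_{n+1-i}.$$
By (2), $D_i:=\pi_{n-i}$ is the $i$th ordinary Demazure operator in the variables $\zeta$. In particular, the $\pi_i$ preserve $\mathbb Z[y]=\mathbb Z[\zeta]$.

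For a Laurent polynomial $f$ in $x$, define
$$\langle f\rangle=\oint f\prod_{a<b}\Big(1-\frac{z_a}{z_b}\Big)\prod_a\frac{dx_a}{2\pi\sqrt{-1}\,x_a},$$
where the integral is over a small torus around $0$. Equivalently, $\langle f\rangle$ is the constant term of $fK$, where
$$K=\prod_{a<b}\frac{1-x_a/x_b}{1+x_a}$$
and each $(1+x_a)^{-1}$ is expanded as a power series. The next lemma is a K-theoretic analogue of a theorem of Fu and Lascoux [FL].

**Lemma 2.1.** *We have $\langle(\pi_if)g\rangle=\langle f(\pi_ig)\rangle$. For $\alpha,\delta\in\mathbb Z^n$, the number $\langle L_\alpha A_{-\delta}\rangle$ is $1$ if $\alpha=\delta$ and $0$ otherwise.*

*Proof.* By (2), $(1-z_i/z_{i+1})\theta_if=s_if-f$. The rest of the kernel is $s_i$-invariant. Hence $\theta_i$ and $\pi_i$ are self-adjoint.

We next note that for $\alpha\in\mathbb N^n$,
$$L_\alpha|_{x_1=0}=\begin{cases}L_{(\alpha_2,\dots,\alpha_n)}(x_2,\dots,x_n)&\alpha_1=0,\\0&\alpha_1>0.\end{cases} \tag{3}$$
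The operators $\pi_i$ with $i\ge2$ commute with this specialization, so we may assume $\alpha_2\ge\dots\ge\alpha_n$. Then $L_\alpha=\pi_1\cdots\pi_{j-1}x^\mu$, with $\mu$ dominant and $\mu_j=\alpha_1$. Repeated use of $(\pi_if)|_{x_i=0}=(s_if)|_{x_i=0}$ gives $L_\alpha|_{x_1=0}=x^\alpha|_{x_1=0}$, which is (3).

Suppose first that $\lambda=-\delta$ is dominant, so that $A_{-\delta}=x^\lambda$. Moving a power of $\mathbf x$ between the two factors, assume $\min\alpha=0$. There are three cases.

- If $\lambda_1>0$, then $x^\lambda L_\alpha K$ has only positive powers of $x_1$. The pairing vanishes, and $\alpha\ne\delta$.
- If $\lambda_1<0$, write $L_\alpha=\pi_wx^\mu$ with $\mu$ dominant, so $\mu_n=0$. The pairing equals $\langle x^\mu\,\pi_{w^{-1}}x^\lambda\rangle$. Now $\pi_{w^{-1}}x^\lambda\in\mathbf x^{-1}\mathbb Z[y]$, and $K$ has no positive powers of $x_n$. Again the pairing vanishes, and $\alpha\neq\delta$.
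- If $\lambda_1=0$, set $x_1=0$ and use (3) and induction on $n$.

If $-\delta$ is not dominant, choose $i$ with $\delta_i>\delta_{i+1}$. Then
$$\langle L_\alpha A_{-\delta}\rangle=\langle(\theta_iL_\alpha)A_{-s_i\delta}\rangle .$$
Here $\theta_iL_\alpha$ equals $L_{s_i\alpha}-L_\alpha$ if $\alpha_i>\alpha_{i+1}$, and $0$ otherwise. Induction on the number of inversions of $\delta$ finishes the proof. ∎

By Lemma 2.1 and (1), all of Theorem A follows from the inequality
$$\langle\,\Xi\, L_\alpha A_\gamma A_\varepsilon\rangle\ge0\qquad(\alpha,\gamma,\varepsilon\in\mathbb Z^n). \tag{4}$$

## 3. Proofs of Theorems A and B

We join three Bott–Samelson varieties at a common flag. The canonical bundle of the resulting variety contains one copy of $\rho$ at that flag, which explains the twist. Our use of Kawamata–Viehweg vanishing with a perturbed boundary follows Brion [Br].

### 3.1. A vanishing lemma

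We treat two flag bundles $X\to X_0$ together.

**(I)** $X=G/B$, and $X_0$ is a point.

**(II)** For $m\ge n$, the variety $X$ parametrizes flags of quotients
$$\mathbb C^m\twoheadrightarrow V_n\twoheadrightarrow\cdots\twoheadrightarrow V_1\twoheadrightarrow V_0=0,\qquad \dim V_k=k,$$
and $X_0$ is the Grassmannian of quotients $V_n$. Identify $\zeta_i$ with the line bundle $\ker(V_i\to V_{i-1})$. Put $\mathcal L(\lambda)=\zeta^\lambda$ and $\mathbf d=\zeta_1\cdots\zeta_n=\det V_n$.

In both cases $\mathcal L(\rho)$ is nef and relatively ample over $X_0$. In case (II), $\mathcal L(\rho)\otimes\mathbf d$ is ample, and
$$\omega_X=\mathcal L(-2\rho)\otimes\mathbf d^{\,n-1-m}.$$
In case (I) the same statements hold with $\mathbf d$ trivial.

Each simple root $\sigma_i$ gives a $\mathbb P^1$-bundle $X\to X^{(i)}$ over $X_0$, with relative canonical bundle $\mathcal L(-\sigma_i)$. For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, let
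$$Z_w=X\times_{X^{(i_1)}}X\times\cdots\times_{X^{(i_\ell)}}X=\{(f_0,\dots,f_\ell)\}.$$
Let $p$ and $q$ be the projections to $f_0$ and $f_\ell$. Each is a tower of $\mathbb P^1$-bundles. The divisors $\{f_{h-1}=f_h\}$ sum to a simple normal crossing divisor $\partial$. Since the word is reduced, $(p,q)$ is injective off $\partial$.

On $X\times_{X^{(i)}}X$, the diagonal has line bundle $\mathcal L(\rho)\boxtimes\mathcal L(\sigma_i-\rho)$. Multiplying over the steps of the word gives
$$\omega_{p}(\partial)=p^*\mathcal L(\rho)\otimes q^*\mathcal L(-\rho), \tag{5}$$
where $\omega_p$ is the relative canonical bundle of $p$.

Given $w_1,w_2,w_3$, let $Z$ be the fibre product of the three varieties $Z_{w_j}$ along their maps $p$. It is smooth and projective. It has maps $p,q_1,q_2,q_3$ to $X$ and a simple normal crossing divisor $\partial_1+\partial_2+\partial_3$. Put
$$\mathcal N=\mathbf d\otimes q_1^*\mathcal L(\rho)\otimes q_2^*\mathcal L(\rho)\otimes q_3^*\mathcal L(\rho).$$
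By (5) and the formula for $\omega_X$,
$$\omega_Z(\partial_1)\otimes\mathcal N=p^*\big(\mathcal L(\rho)\otimes\mathbf d^{\,n-m}\big)(-\partial_2-\partial_3). \tag{6}$$

**Lemma 3.1.** *Let $Y\subseteq Z$ be smooth, closed, and transverse to all strata of $\partial_1+\partial_2+\partial_3$. For every nef line bundle $\mathcal M$ on $Z$ and every $i>0$,*
$$H^i\big(Y,\ \omega_Y(\partial_1)\otimes\mathcal N\otimes\mathcal M\big)=0 .$$

*Proof.* The components of $\partial_1$ are pulled back from sections of the successive $\mathbb P^1$-bundles in the tower $q:Z_{w_1}\to X$. Hence some combination $\Delta$ of them, with all coefficients positive, is $q$-ample. For small rational $\epsilon>0$, the class $q^*c_1(\mathcal L(\rho)\otimes\mathbf d)+\epsilon\Delta$ is ample on $Z_{w_1}$.

Since $\mathcal L(\rho)$ is nef and relatively ample over $X_0$, it follows that $c_1(\mathcal N)+\epsilon\Delta$ is the pullback of an ample class under
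$$(\mathrm{pr},q_2,q_3):Z\longrightarrow Z_{w_1}\times_{X_0}X\times_{X_0}X .$$
This map is injective off $\partial_2\cup\partial_3$, and that divisor contains no component of $Y$. Therefore $H=c_1(\mathcal N\otimes\mathcal M)+\epsilon\Delta$ is nef and big on every component of $Y$.

Now
$$\partial_1+c_1(\mathcal N\otimes\mathcal M)=H+(\partial_1-\epsilon\Delta).$$
For small $\epsilon$, the last divisor restricts to a simple normal crossing divisor on $Y$ with coefficients in $(0,1)$. These are the hypotheses of the Kawamata–Viehweg vanishing theorem [La, Theorem 9.1.18]. ∎

### 3.2. Proof of Theorem B

We use van der Kallen's criterion [vdK, §3.2]: a finite-dimensional $B$-module $U$ has an excellent filtration if $H^1(B,U\otimes Q(\nu))=0$ for every weight $\nu$. It therefore suffices to prove $H^1(B,W)=0$ for
$$W=P(w_1\lambda_1)\otimes Q(w_2\lambda_2)\otimes Q(w_3\lambda_3)\otimes P(\rho),$$
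where $\lambda_1,\lambda_2,\lambda_3$ are dominant weights. In characteristic zero, $H^1(B,W)=H^1(X,G\times^BW)^G$.

The fibre of $p:Z_w\to X$ over the base point is the Bott–Samelson resolution of the normal variety $X_w$. On it, $\partial$ is the preimage of the boundary of $X_w$. So the sections of $q^*\mathcal L(\lambda)$ and $q^*\mathcal L(\lambda)(-\partial)$ on this fibre are $P(w\lambda)$ and $Q(w\lambda)$.

Neither bundle has higher cohomology on the fibre. For the first this is standard [BK, Chapter 3]. By (5), the second is the canonical bundle tensored with the nef and big bundle $q^*\mathcal L(\lambda+\rho)$.

Put $\mathcal M=\bigotimes_jq_j^*\mathcal L(\lambda_j)$. The Künneth formula and (6) give
$$H^1(X,G\times^BW)=H^1\big(Z,\omega_Z(\partial_1)\otimes\mathcal N\otimes\mathcal M\big).$$
This vanishes by Lemma 3.1 with $Y=Z$. ∎

### 3.3. Proof of Theorem A

We work in case (II).

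**Lemma 3.2.** *For $m\ge n$ and $g\in\mathbb Z[\zeta]$,*
$$\langle\mathbf x^{m-1}\mathbf d^{\,n-1}g\rangle=\chi(X,\mathbf d^{\,n-m}g).$$

*Proof.* On $K(X)$, the operator $D_i$ is pushforward to $X^{(i)}$ followed by pullback. Together with Lemma 2.1, this shows that both sides are unchanged by $g\mapsto D_ig$. So we may assume $g$ is a Schur polynomial. Then $\mathbf d^{\,n-m}g=s_\nu(\zeta)$, with $\nu$ dominant and $\nu_n\ge n-m$.

Since $x_a=z_a/(1-z_a)$ and $dx_a/x_a=dz_a/(z_a(1-z_a))$, the left side is the constant term in $z$ of
$$s_\nu(z_1^{-1},\dots,z_n^{-1})\prod_a(1-z_a)^{-m}\prod_{a<b}(1-z_a/z_b).$$
By the Cauchy identity and orthogonality of characters, this is $s_\nu(1^m)$ if $\nu_n\ge0$, and $0$ otherwise.

The right side is the Euler characteristic of the Schur bundle $S_\nu V_n$ on $X_0$. It has the same value by the Borel–Weil–Bott theorem. Indeed, if $n-m\le\nu_n<0$, then $(\nu,0^{m-n})+(m-1,\dots,0)$ has a repeated entry. ∎

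We now prove (4). If $\lambda$ is dominant and $a\ge\lambda_1$, then $x^\lambda=\mathbf x^ay^\nu$ for the partition $\nu=(a-\lambda_n,\dots,a-\lambda_1)$. With $\bar D_i=D_i-1$, we can therefore write
$$L_\alpha=\mathbf x^{a_1}D_{w_1}y^{\nu^1},\qquad A_\gamma=\mathbf x^{a_2}\bar D_{w_2}y^{\nu^2},\qquad A_\varepsilon=\mathbf x^{a_3}\bar D_{w_3}y^{\nu^3}$$
for partitions $\nu^j$. Choose the $a_j$ so that $m:=a_1+a_2+a_3+2n-1\ge n$. Since $\Xi=\mathbf x^{2n-2}\mathbf d^{\,n-1}\zeta^\rho$, Lemma 3.2 gives
$$\langle\Xi L_\alpha A_\gamma A_\varepsilon\rangle=\chi\Big(X,\ \mathbf d^{\,n-m}\zeta^\rho\,(D_{w_1}y^{\nu^1})(\bar D_{w_2}y^{\nu^2})(\bar D_{w_3}y^{\nu^3})\Big).$$

In K-theory, the maps from $Z_w$ satisfy
$$p_*q^*f=D_wf,\qquad p_*\big(\mathcal O(-\partial)\,q^*f\big)=\bar D_wf .$$
The second identity follows from the ideal sequence of the diagonal at each step. By (6), our number is
$$\chi\Big(Z,\ \omega_Z(\partial_1)\otimes\mathcal N\cdot\prod_jq_j^*y^{\nu^j}\Big).$$

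Consider the globally generated vector bundle
$$\mathcal E=\bigoplus_{j=1}^3\bigoplus_{k=1}^n\big(q_j^*V_k\big)^{\oplus(\nu^j_k-\nu^j_{k+1})},\qquad \nu^j_{n+1}=0 .$$
Since $y_1\cdots y_k=\det V_k\cdot\prod_{i\le k}(1-\zeta_i^{-1})$, we have
$$\prod_jq_j^*y^{\nu^j}=\det\mathcal E\cdot\sum_r(-1)^r[\Lambda^r\mathcal E^*].$$

Let $Y$ be the zero locus of a section of $\mathcal E$ given by a general vector of $\mathbb C^m$ in each summand. These sections generate $\mathcal E$. By Bertini's theorem, $Y$ is empty or smooth of codimension $\operatorname{rk}\mathcal E$, and it is transverse to all boundary strata.

The Koszul resolution and adjunction identify our number with $\chi(Y,\omega_Y(\partial_1)\otimes\mathcal N)$. Lemma 3.1 now gives
$$\boxed{\ \langle\Xi L_\alpha A_\gamma A_\varepsilon\rangle=\dim H^0\big(Y,\omega_Y(\partial_1)\otimes\mathcal N\big).\ } \tag{7}$$
This proves (4), and hence Theorem A. ∎

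### 3.4. Schubert structure constants

The coefficient of $L_\delta$ in $\Xi L_\alpha A_\gamma$ is (7) with $\varepsilon=-\delta$. Let $\alpha$, $\gamma$ and $\delta-3(n-1)(1,\dots,1)$ be rearrangements of $\rho$. Take $a_1=a_2=n-1$ and $a_3=-3(n-1)$. Then $m=n$, $X=\mathrm{Fl}_n$, every $\nu^j$ equals $\rho$, and the $w_j$ are arbitrary.

A general section of $V_1\oplus\dots\oplus V_{n-1}$ vanishes at a single flag. So $Y$ is the fibre product of resolutions of three Schubert varieties $\Omega_j$ in general position, and $\mathcal N|_Y$ is trivial. By Serre duality, (7) equals
$$(-1)^{\dim Y}\chi\big(X,\ [\mathcal O_{\Omega_1}(-\partial\Omega_1)]\,[\mathcal O_{\Omega_2}]\,[\mathcal O_{\Omega_3}]\big).$$
The classes $[\mathcal O_\Omega(-\partial\Omega)]$ are dual to the Schubert basis [Br]. Thus these numbers are exactly the structure constants of $K(\mathrm{Fl}_n)$ with their alternating signs removed.

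## 4. Proof of Theorem C

We restore $\beta$ and fix $k$. Call the letters $1,\dots,k$ *small* and the letters $k+1,\dots,n$ *large*. For $w\in S_n$ and a word $\tau\in\{\mathsf S,\mathsf E,\mathsf N\}^n$, define a permutation $v=w\cdot\tau$ in two scans.

1. Scan the positions $j$ with $\tau_j\ne\mathsf S$ from left to right. If $\tau_j=\mathsf N$, let $v(j)$ be the largest unused large letter among $w(1),\dots,w(j)$. If $\tau_j=\mathsf E$, do the same with $w(1),\dots,w(j-1)$.
2. Scan the positions with $\tau_j=\mathsf S$ from right to left. Let $v(j)$ be the smallest unused small letter among $w(j),\dots,w(n)$.

If a required letter does not exist, $w\cdot\tau$ is undefined and the corresponding term is omitted. Put
$$x^\tau=\prod_{\tau_j=\mathsf S}x_j\prod_{\tau_j=\mathsf E}\beta x_j .$$
At $\beta=0$, the next identity is a case of the Pittie–Ram formula [PR].

**Proposition 4.1.** *As operators, $\;x_1\cdots x_k\,\pi_w=\sum_\tau\pi_{w\cdot\tau}\,x^\tau$.*

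*Proof.* For $w=1$, only $\tau=\mathsf S^k\mathsf N^{n-k}$ contributes. Suppose $a=w(i)<w(i+1)=b$, and put $w'=ws_i$. We show that the sum for $w$, multiplied on the right by $\pi_i$, is the sum for $w'$. With $x=x_i$ and $x'=x_{i+1}$, we have the operator identities
$$x\pi_i=\pi_ix'+x+\beta xx',\qquad x'\pi_i=\pi_ix-x-\beta xx' . \tag{8}$$

Fix $\tau$ outside positions $i,i+1$, and suppress the weight of those positions. The large letters placed before position $i$ and the small letters placed after position $i+1$ are the same for $w$ and $w'$. We may assume these placements are possible.

After making them, let $p$ and $q$ be the largest and second largest unused large letters in $w(1),\dots,w(i-1)$. Let $r$ be the smallest unused small letter in $w(i+2),\dots,w(n)$. A missing $p$ or $q$ is $-\infty$, and a missing $r$ is $+\infty$. For $c\in\{a,b\}$, set
$$(p_c,q_c,r_c)=\begin{cases}(\max(p,c),\ \max(q,c),\ r)&c\text{ large},\\(p,\ q,\ \min(r,c))&c\text{ small}.\end{cases}$$

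The remaining entries of $v$ depend only on the set $\{v(i),v(i+1)\}$, in the same way for $w$ and $w'$. Write $[c,d]$ for $\pi_v$ when $(v(i),v(i+1))=(c,d)$. Set it to $0$ if an entry is infinite or $v$ cannot be completed. Then
$$[c,d]\pi_i=[\max(c,d),\min(c,d)].$$

For $\tau_i\tau_{i+1}=\mathsf{SS}$, both $w$ and $w'$ select the two smallest available small letters, and $w'$ places them in decreasing order. The weight is symmetric in $x,x'$, so these terms match. The case $\mathsf{NN}$ is the same, with the two largest available large letters. The other terms are as follows.

| $\tau_i\tau_{i+1}$ | term for $w$ | term for $w'$ |
|---|---|---|
| $\mathsf{EN}$ | $[p,q_b]\,\beta x$ | $[p,q_b]\,\beta x$ |
| $\mathsf{EE}$ | $[p,q_a]\,\beta^2xx'$ | $[p,q_b]\,\beta^2xx'$ |
| $\mathsf{NE}$ | $[p,q_a]\,\pi_i\,\beta x'$ | $[p,q_b]\,\pi_i\,\beta x'$ |
| $\mathsf{SN}$ | $[r_a,p_b]\,x$ | $[r_a,p_b]\,x$ |
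| $\mathsf{SE}$ | $[r_a,p_a]\,\beta xx'$ | $[r_a,p_b]\,\beta xx'$ |
| $\mathsf{NS}$ | $[p_a,r_b]\,x'$ | $[p_b,r_a]\,x'$ |
| $\mathsf{ES}$ | $[p,r_b]\,\beta xx'$ | $[p,r_a]\,\beta xx'$ |

Multiply the middle column by $\pi_i$ and apply (8). The $\mathsf{EN}$ term gives the first three entries of the last column, while the $\mathsf{EE}$ and $\mathsf{NE}$ terms cancel. The $\mathsf{SN}$ term gives the next three entries. The remaining three terms give
$$\big([p_a,r_a]-[p_a,r_b]+[p,r_b]\big)\beta xx' .$$
If $a$ is small, then $p_a=p$. If $a$ is large, so is $b$, and $r_a=r_b$. In both cases this expression is $[p,r_a]\beta xx'$, the last entry. ∎

Write $\alpha=w\lambda$ with $\lambda$ dominant and $w$ *longest*. A *block* is a maximal interval on which $\lambda$ is constant. Call $\tau$ *admissible* if on each block it reads $\mathsf E^e\mathsf S^g\mathsf N^h$ with $e\le1$.

**Lemma 4.2.** *If $f$ is symmetric in the variables of each block, then*
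$$x_1\cdots x_k\,\pi_wf=\sum_{\tau\text{ admissible}}\pi_{w\cdot\tau}(x^\tau f).$$

*Proof.* A word is inadmissible exactly when $\tau_i\tau_{i+1}\in\{\mathsf{EE},\mathsf{NE},\mathsf{SE},\mathsf{NS}\}$ for some $i$ with $\lambda_i=\lambda_{i+1}$. At the largest such $i$, exchange $\mathsf{EE}\leftrightarrow\mathsf{NE}$ or $\mathsf{SE}\leftrightarrow\mathsf{NS}$. The letter $\tau_{i+1}$ stays different from $\mathsf N$, so the largest such $i$ is unchanged. We have thus defined an involution.

Since $w(i)>w(i+1)$, the last column of the table applies. Up to a factor symmetric in $x,x'$, each pair contributes $[c,d](\beta xx'+\pi_ix')$. This kills functions symmetric in $x,x'$, because $\pi_i(x')=-\beta xx'$. ∎

Let $\lambda^\tau$ be obtained from $\lambda$ by adding $1$ wherever $\tau_j\neq\mathsf N$. It is dominant when $\tau$ is admissible. Taking $f=x^\lambda$ proves the first half of Theorem C:
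$$\boxed{\ x_1\cdots x_k\,L_{w\lambda}=\sum_{\tau\text{ admissible}}\beta^{\#\{j:\ \tau_j=\mathsf E\}}\,L_{(w\cdot\tau)\lambda^\tau}.\ } \tag{9}$$
For example, take $\alpha=102$ and $k=2$, so that $w=312$. The words $\mathsf{NSS},\mathsf{SNS},\mathsf{SSN},\mathsf{SES},\mathsf{SSE}$ give
$$x_1x_2L_{102}=L_{212}+L_{311}+L_{230}+\beta L_{312}+\beta L_{231}.$$

For the second half, (2) lets us apply Lemma 4.2 with $(x,\beta)$ replaced by $(z,0)$. Taking $f=x^\lambda\prod_j(1+\beta x_j)$ gives
$$x_1\cdots x_k\prod_{j>k}(1+\beta x_j)\,L_\alpha=\sum_{\substack{\tau\in\{\mathsf S,\mathsf N\}^n\\ \text{admissible}}}\pi_{w\cdot\tau}\Big(x^{\lambda^\tau}\prod_{\tau_j=\mathsf N}(1+\beta x_j)\Big).$$
In each block, the letters $\mathsf N$, if there are any, occupy a final segment $[g,h]$. Since $\pi_j(1+\beta x_j)=(1+\beta x_j)(1+\beta x_{j+1})$,
$$\prod_{j=g}^h(1+\beta x_j)=\pi_{h-1}\cdots\pi_g(1+\beta x_g).$$
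These operators commute with $x^{\lambda^\tau}$ and with the factors from other blocks. So each summand is a product of operators $\pi_j$ applied to $x^{\lambda^\tau}\prod_g(1+\beta x_g)$, where $g$ runs over the first positions of these segments. Every monomial of this last polynomial is dominant. Hence each summand is Lascoux positive. ∎

## 5. Proof of Theorem D

Draw a composition with row $1$ on top. For a finite set $C$ of positive integers, define two partial operations on $\mathbb N^n$.

- $u_C$ adds a cell to the lowest row of length $c-1$, simultaneously for all $c\in C$.
- $d_C$ removes a cell from the lowest row of length $c$, simultaneously for all $c\in C$.

Let $\mu$ be a partition with at most $n$ parts. The *reading order* on its boxes takes the rows from top to bottom, each from right to left. A *ballot array* $\mathbf C$ assigns a nonempty finite set $C_{r,m}$ of positive integers to each box $(r,m)$ of $\mu$, so that
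$$\min C_{r,m}>\max C_{r,m+1},\qquad \min C_{r,m}\ge\max C_{r+1,m}. \tag{10}$$
Let $u_{\mathbf C}$ apply the $u_{C_{r,m}}$ in reading order, and let $d_{\mathbf C}$ apply the $d_{C_{r,m}}$ in the reverse order. Put $e(\mathbf C)=\sum(|C_{r,m}|-1)$.

**Theorem 5.1.** *Summing over ballot arrays of shape $\mu$ and omitting undefined terms,*
$$L_\alpha G_\mu=\sum_{\mathbf C}\beta^{e(\mathbf C)}L_{u_{\mathbf C}\alpha},\qquad A_\gamma G_\mu=\sum_{(\mathbf C,\delta):\ d_{\mathbf C}\delta=\gamma}\beta^{e(\mathbf C)}A_\delta .$$

### 5.1. A cancellation lemma

By Buch [Bu], $G_\mu$ is the generating function of set-valued tableaux of shape $\mu$ with entries in $[n]$. Rows weakly increase, columns strictly increase, and a box containing $R$ has weight $\beta^{|R|-1}x^R$, where $x^R=\prod_{j\in R}x_j$.

A *prefix* $t$ is such a filling of an initial segment of the reading order. Let $F_t$ be the generating function of its completions, counting only the weights of the new boxes. Write $tR$ for $t$ with $R$ placed in the next box. Call $t$ *$i$-free* if:

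1. no filled box with maximum $i$ lies directly above an unfilled box;
2. no filled box with minimum $i$ lies directly to the right of an unfilled box.

**Lemma 5.2.** *Let $t$ be $i$-free. Then $F_t$ is symmetric in $x_i,x_{i+1}$. Suppose $i+1\in R$ and $i\notin R$, and put $R'=R\cup\{i\}$. Then $tR$ is a prefix if and only if $tR'$ is, and in that case*
$$\pi_i\big(x^RF_{tR}+\beta x^{R'}F_{tR'}\big)=0 .$$

*Proof.* In a completion, fix all entries other than $i,i+1$, and fix the set $\Theta$ of new boxes containing $i$ or $i+1$. By freeness, $\Theta$ is a skew shape, and the constraints from the fixed entries do not distinguish $i$ from $i+1$. Columns of height two in $\Theta$ are forced and contribute $x_ix_{i+1}$. Up to a power of $\beta$, each remaining row segment of length $l$ contributes
$$h_l(x_i,x_{i+1})+\beta x_ix_{i+1}h_{l-1}(x_i,x_{i+1}).$$
This proves symmetry.

Condition 1 shows that $tR$ and $tR'$ are prefixes simultaneously. The prefix $tR$ is $i$-free, so $F_{tR}$ is symmetric. We have $F_{tR'}=F_{tR}$ unless $\min R=i+1$ and the box after $R$ is in the same row. In that case, $F_{tR}-F_{tR'}$ counts the completions of $tR$ whose next box contains $i+1$. By induction on the number of unfilled boxes, $\pi_i$ kills this difference.

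So $\pi_iF_{tR'}=F_{tR}$ in all cases. The identity now follows from $\pi_i(x_{i+1})=-\beta x_ix_{i+1}$. ∎

### 5.2. Proof of Theorem 5.1

Let $\lambda$ be the dominant rearrangement of $\alpha$. Read a prefix box by box, and for a box containing $R$, add one cell to each row $j\in R$ of the current shape, starting from $\lambda$. Call the prefix *good* if at each step every new cell is an addable corner of the shape before that step. Let $\lambda^t$ be the resulting partition.

**Step 1: if $t$ is good and $\lambda^t_i=\lambda^t_{i+1}$, then $t$ is $i$-free.** The last box of $t$ cannot contain $i$, since that would give $\lambda^t_i>\lambda^t_{i+1}$. This is condition 2.

All intermediate shapes are partitions, so every final segment of $t$ contains at least as many entries $i+1$ as entries $i$. Suppose a box $b$ with maximum $i$ lies directly above an unfilled box. Consider the final segment starting at the rightmost box in the row of $b$ with maximum $i$.

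Any $i+1$ in this segment lies in the next row, strictly to the right of $b$. The box above it must be $\{i\}$, and that box belongs to the segment. Counting $b$ as well, the segment has more entries $i$ than $i+1$. This contradiction proves condition 1.

**Step 2: expansion over good tableaux.** A good prefix $t$ determines a sequence of sets $C$, namely the columns of the cells added at each step. Let $\alpha^t$ be the result of applying the corresponding operations $u_C$ to $\alpha$. Let $w_t$ be the longest permutation with $w_t\lambda^t=\alpha^t$, and put $e(t)=\sum(|R|-1)$ over the boxes of $t$. We claim that for each $0\le l\le|\mu|$,
$$L_\alpha G_\mu=\sum_{t\text{ good, with }l\text{ boxes}}\beta^{e(t)}\,\pi_{w_t}\big(x^{\lambda^t}F_t\big). \tag{11}$$

For $l=0$ this holds because $G_\mu$ is symmetric. For the inductive step, expand $F_t=\sum_R\beta^{|R|-1}x^RF_{tR}$. The prefix $tR$ fails to be good exactly when $i+1\in R$ for some $i$ with $\lambda^t_i=\lambda^t_{i+1}$. Toggle the membership of the largest such $i$ in $R$. Since $\pi_{w_t}=\pi_{w_t}\pi_i$, these terms cancel in pairs by Step 1 and Lemma 5.2.

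If $tR$ is good, each $j\in R$ is first in its block of $\lambda^t$. Hence $w_t(j)$ is the lowest row of $\alpha^t$ of that length, and $w_t\lambda^{tR}=\alpha^{tR}$. By Step 1 and Lemma 5.2, $x^{\lambda^{tR}}F_{tR}$ is invariant under the stabilizer of $\lambda^{tR}$. So we may replace $w_t$ by $w_{tR}$. This proves (11).

**Step 3: good tableaux correspond to ballot arrays.** Consider any sequence of additions of corners indexed by the boxes of $\mu$, with row sets $R_{r,m}$ and column sets $C_{r,m}$. We show that the $R_{r,m}$ form a tableau exactly when (10) holds.

Relative to a removable corner, an addable corner is weakly above it if and only if it is strictly to its right. So the row conditions on $R$ are equivalent to the first inequalities in (10). Assume these hold. Then row $r$ of $\mu$ adds a horizontal strip $H_r$ from left to right.

Let $(j_m,c_m)$ be the leftmost cell of step $(r,m)$, and let $(j'_m,c'_m)$ be the rightmost cell of step $(r+1,m)$. The column conditions on $R$ say $j'_m>j_m$ for all $m$. The second inequalities in (10) say $c'_m\le c_m$ for all $m$. The latter imply the former, because the second cell is added later.

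Conversely, assume the column conditions, and let $m$ be maximal with $c'_m>c_m$. The cell $(j_m,c'_m-1)$ is added no earlier than $(j_m,c_m)$. The cell $(j'_m,c'_m-1)$ lies below it and to the left of $(j'_m,c'_m)$, so it belongs to $H_{r+1}$. It must be the rightmost cell of step $(r+1,m+1)$. Then $c'_{m+1}=c'_m-1\ge c_m>c_{m+1}$, contradicting maximality.

Thus (11) with $l=|\mu|$ is the first formula of the theorem.

**Step 4: atoms.** Suppose adding corners in the columns $C$ takes a partition $\eta$ to $\eta'$. Write $\gamma=w\eta$ with $w$ longest, and $\delta=v\eta'$ with $v$ shortest. Then $u_C\gamma=w\eta'$ and $d_C\delta=v\eta$. Therefore
$$\delta\le u_C\gamma\iff v\le w\iff d_C\delta\le\gamma .$$
By the first formula and (1), the coefficient of $A_\delta$ in $L_\alpha G_\mu$ is the sum of $\beta^{e(\mathbf C)}$ over the arrays with $d_{\mathbf C}\delta\le\alpha$. Möbius inversion in $\alpha$ gives the second formula. ∎

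### 5.3. Monical's conjecture

We spell out the objects of [Mo, Conjecture 5.4]. Her combinatorial atoms equal the $A_\gamma$ by [BSW].

Let $\mu$ have $l$ parts, and let $\gamma\subseteq\delta$. Adjoin a column $0$ to the diagram of $\delta$. The *basement* consists of this column and the cells of $\gamma$. Its cells in row $i$ have value $b_i$, where $b_1>\dots>b_n>l$. Each basement cell counts as a separate gene.

A *genomic filling* of content $\mu^*=(\mu_l,\dots,\mu_1)$ partitions $\delta/\gamma$ into nonempty *genes* $g_{r,m}$, indexed by the boxes of $\mu$. The cells of $g_{r,m}$ have value, or *family*, $l+1-r$. Write $F(i,c)$ for the value of cell $(i,c)$.

For rows $i<j$, the *triples* are:

- type A, when $\delta_i\ge\delta_j$: the cells $(i,c),(j,c),(i,c-1)$;
- type B, when $\delta_i<\delta_j$: the cells $(j,c+1),(i,c),(j,c)$.

A triple is a *coinversion* if its values weakly increase in the listed order. The filling is *semistandard* if:

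- **(G1)** a family occurs at most once in each column, and a gene at most once in each row;
- **(G2)** values weakly decrease along rows;
- **(G3)** no coinversion involves three distinct genes;
- **(G4)** $g_{r,m}$ lies entirely to the right of $g_{r,m+1}$.

Read the columns from right to left, each from top to bottom, omitting the basement. The filling is *reverse lattice* if, for every choice of one cell from each gene, every initial segment of the resulting word has at least as many values $f+1$ as $f$, for $1\le f<l$.

**Corollary 5.3 (Monical's conjecture).** *The coefficient of $A_\delta$ in $A_\gamma G_\mu$ is $\beta^{|\delta|-|\gamma|-|\mu|}$ times the number of reverse lattice semistandard genomic fillings of $\delta/\gamma$ with content $\mu^*$.*

*Proof.* Let $C_{r,m}$ be the set of columns of $g_{r,m}$. Remove the genes from $\delta$ in the reverse of the reading order on $\mu$. Conditions (G1), (G2) and (G4) say exactly that each gene is removed from the ends of distinct rows, in distinct columns, and that the first inequalities of (10) hold.

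Given these conditions, we claim that (G3) is equivalent to:

$(\ast)$ When a cell $(i,c)$ is about to be removed, no row $j>i$ has length exactly $c$.

Assume $(\ast)$. If $i<j$ and $\delta_i\ge\delta_j$, row $i$ remains at least as long as row $j$. Hence $F(i,c)>F(j,c)$ in every common column, and there is no type A coinversion. In a type B coinversion with distinct genes, $(i,c)$ is not a basement cell. It is removed after $(j,c+1)$ and while $(j,c)$ is still present, contradicting $(\ast)$.

Conversely, suppose $(\ast)$ fails at $i,j,c$. Then $F(i,c)<F(j,c)$. If $\delta_i<\delta_j$, the cell $(j,c+1)$ was removed earlier, giving a type B coinversion with distinct genes. If $\delta_i\ge\delta_j$, take the least $c'$ with $F(i,c')<F(j,c')$. Then $c'\ge1$ and
$$F(i,c')<F(j,c')\le F(j,c'-1)<F(i,c'-1),$$
which is a type A coinversion with distinct genes. This proves the claim.

Condition $(\ast)$ says precisely that the removal process is $d_{\mathbf C}$. It remains to match the lattice condition with the second inequalities in (10).

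The filling is reverse lattice exactly when every cell of $g_{r,m}$ is read before every cell of $g_{r+1,m}$. This implies those inequalities. Conversely, suppose they hold and the lattice condition fails. Then for some $r,m$ there are cells $(j,c)\in g_{r,m}$ and $(i,c)\in g_{r+1,m}$ with
$$i<j,\qquad c=\min C_{r,m}=\max C_{r+1,m}.$$
Take $m$ minimal.

When $(i,c)$ is about to be removed, $(j,c)$ is present. By $(\ast)$, so is $(j,c+1)$. All cells of smaller family than $(i,c)$ are gone, and so are the cells of its own family to the right of column $c$. Hence $(j,c+1)$ has the same family as $(j,c)$. It lies in a different gene, so it is the leftmost cell of $g_{r,m-1}$.

By (10), $g_{r+1,m-1}$ is then a single cell $(i',c+1)$. Minimality of $m$ gives $i'>j$. This gene is removed immediately before $g_{r+1,m}$, leaving row $i'>i$ with length $c$. That contradicts $(\ast)$.

So the fillings are in bijection with the ballot arrays satisfying $d_{\mathbf C}\delta=\gamma$, and Theorem 5.1 completes the proof. ∎

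For example, take $\gamma=102$, $\mu=21$ and $\delta=314$. The arrays $(C_{1,1},C_{1,2},C_{2,1})$ are $(\{4\},\{1,2,3\},\{3\})$ and $(\{4\},\{2,3\},\{1,3\})$. The coefficient is $2\beta^2$, in agreement with [Mo, Example 5.5].
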